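\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\g{\gamma}
\def\G{\Gamma}
\def\o{\omega}
\def\s{\sigma}
\def\ent{\mathfrak{s}}
\def\RQ{\mathcal{R}_Q}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[The local density approximation at positive temperature]
{On the local density approximation at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the local density approximation for the free energy of fermions
with a prescribed density. The result holds in every dimension $d$, for
every Riesz interaction $|x|^{-s}$ with $0<s<d$, and with constants
independent of the temperature. It includes the two- and three-dimensional
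electron gases. The proof truncates the density between consecutive levels
and averages each truncation at its own length scale. This gives an error
which involves only first derivatives of the density and requires no
pointwise regularity.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the local density approximation for quantum
gases with long-range repulsion, at all temperatures and in all dimensions.

Consider fermions in $\R^d$ with the pair potential $|x|^{-s}$, $0<s<d$, at
temperature $T\ge0$. Let $E(\rho)$ be the least free energy of a
grand-canonical state with density $\rho$, minus the Hartree energy of
$\rho$. Up to this subtraction, $E$ is the grand-canonical Levy--Lieb
functional if $T=0$, and Mermin's functional \cite{Me} if $T>0$. The local
density approximation of Kohn and Sham \cite{KS} is the formula
\begin{equation}\label{lda}
E(\rho)\approx\int_{\R^d}f(\rho(x))\,dx,
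\end{equation}
where $f(\l)$ is the free energy per unit volume of the uniform gas of
density $\l$. Its version for $T>0$ is a basic tool in the theory of warm
dense matter (see \cite{DGB}).

The first proof of (\ref{lda}) is due to Lewin, Lieb and Seiringer
\cite{LLS2}, following their construction of the uniform gas in
\cite{LLS1}. For $d=3$, $s=1$ and $T=0$ they showed that
\begin{multline}\label{lls}
\Big|E(\rho)-\int f(\rho)\Big|\le\e\int(\rho+\rho^2)\\
+\frac{C(1+\e)}{\e}\int|\nabla\sqrt\rho|^2
+\frac{C}{\e^{4p-1}}\int|\nabla\rho^\theta|^p,
\end{multline}
where $p>3$, $0<\theta<1$ and $2\le p\theta\le1+p/2$. Their proof relies on
the Graf--Schenker inequality \cite{GS} for the three-dimensional Coulomb
potential. They expected the result to extend to other Riesz interactions
and to all dimensions, but left this open (see \cite[Section 2.3]{LLS2} and
\cite[Section 3]{LLS3}).

Later, Mietzsch \cite{Mi} treated smooth short-range potentials at $T=0$.
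Csirik and Laestadius \cite{CL} studied a non-uniform electron gas. In work
on noncollinear spin, Csirik \cite{Cs} replaced the nonlocal error in the
subadditivity estimate of \cite{LLS2} by local terms. For \emph{classical}
particles, Riesz interactions at $T=0$ were treated by Cotar and Petrache
\cite{CP}, and short-range interactions at $T>0$ by Jex, Lewin and Madsen
\cite{JLM}. We know of no proof of (\ref{lda}) for an interacting quantum
gas at positive temperature, or for two-dimensional electrons at any
temperature.

Our main result, Theorem \ref{main}, settles these cases. Put
\begin{equation}\label{omega}
\o(\l)=\l^{1+s/d}+\l^{1+2/d}+T\l\Big(1+\log_+\frac{T^{d/2}}{\l}\Big).
\end{equation}
The three terms are the natural sizes of the interaction, kinetic and
thermal energies. We prove that for all $d\ge1$, $0<s<d$, $T\ge0$ and
$0<\e<1$,
\begin{equation}\label{intro}
\Big|E(\rho)-\int f(\rho)\Big|\le\e\int\o(\rho)
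+\frac{C}{\e^{k}}\int\Big(|\nabla\sqrt\rho|^2+\rho^{\frac{s-1}d}|\nabla\rho|\Big),
\end{equation}
where $C$ and $k$ do not depend on $T$. The existence of $f$ is proved along
the way. For electrons, $s=1$, the last term is $\int|\nabla\rho|$, and the
right-hand side is finite for every density of finite kinetic energy with
$\int\o(\rho)<\infty$. The same estimate holds for the exchange-correlation
free energy (Theorem \ref{electrons}). We treat only grand-canonical states,
and our exponent $k$ is large.

The term $\int|\nabla\rho|$ comes from the method which Kolyada and P\'erez
L\'azaro \cite{KPL} used to refine Ledoux's inequality \cite{Led}. They
truncate a function between two levels, compare each truncation with its
average at a scale that depends on the level, and sum the errors, using that
the gradients of the truncations overlap boundedly. We follow this scheme
with dyadic averages in place of the heat semigroup. The scale attached to
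the level $\l$ is $L\l^{-1/d}$, so that every cube holds about $L^d$
particles. The outcome is a step function which approximates $\rho$ at all
levels at once (Lemma \ref{step}).

Section 2 fixes the notation. Section 3 collects estimates for states and
kernels, and Section 4 uses them to bound the error in (\ref{lda}) by the
distance from $\rho$ to a step function. Section 5 constructs the step
function, and Section 6 completes the proof of (\ref{intro}).

Two further devices are needed. The Graf--Schenker tiling is replaced by a
Poisson hyperplane tessellation of random intensity, which works for all $d$
and $s$. States with overlapping supports are merged by the beam splitter of
quantum optics, which controls the entropy and produces no Hartree error.

\section{Definitions and basic properties}

Fix $d\ge1$, $0<s<d$, the number $q$ of spin states, and $T\ge0$. The
constants $C,c>0$ depend only on $d,s,q$. If $T=0$, all terms with a factor
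$T$ are zero and the arguments about entropy are to be omitted. Put
\begin{gather*}
\o_0(\l)=\l^{1+s/d}+\l^{1+2/d},\qquad
\delta(u,v)=\frac{|u-v|}{\max(u,v)}\,\o(\max(u,v)),\\
b(\l)=T\l\Big(\log\frac{\l}{\rho_T}-1\Big),\qquad
\rho_T=q\Big(\frac{T}{4\pi}\Big)^{d/2},
\end{gather*}
with $\delta(0,0)=0$. The functions $\o$ and $\o_0/\o$ are nondecreasing,
$\o(2\l)\le C\o(\l)$, and $|b|\le C\o$. For $0\le x\le1$ and $\e>0$,
\begin{equation}\label{small}
\o(x\l)\le2\sqrt x\,\o(\l)\le(\e+x/\e)\,\o(\l).
\end{equation}
Considering separately $u\le2v$ and $u>2v$, we also get
\begin{equation}\label{swap}
\o(u)\le C\big(\o(v)+\delta(u,v)\big).
\end{equation}

A function $\rho\ge0$ is called \emph{admissible} if
$\sqrt\rho\in H^1(\R^d)$ and $\int\o(\rho)<\infty$. We write
$G(\rho)=\int|\nabla\sqrt\rho|^2$. This functional is subadditive, and the
chain rule gives
\begin{equation}\label{diff}
G(\rho-\rho_1)\le\frac2\tau\big(G(\rho)+G(\rho_1)\big)
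\quad\text{if }0\le\rho_1\le(1-\tau)\rho.
\end{equation}

A \emph{state} $\G$ is a density matrix on the fermionic Fock space over
$\mathfrak h=L^2(\R^d;\mathbb C^q)$ which commutes with the particle number
$\mathcal N$. It has a one-particle density matrix $0\le\g\le1$, a density
$\rho$, and a pair density $\rho^{(2)}$ of total mass
$\langle\mathcal N(\mathcal N-1)\rangle$. We set
$$
K(\G)=\tr(-\Delta\g),\quad S(\G)=-\tr\G\log\G,\quad F(\G)=K(\G)-TS(\G).
$$
Let $w(x,y)=|x-y|^{-s}$. For a kernel $0\le v\le w$, put
$$
I_v(\G)=\frac12\iint v(x,y)\big(\rho^{(2)}(x,y)-\rho(x)\rho(y)\big)\,dx\,dy.
$$
The subtracted term is finite for $\rho\in L^1\cap L^{1+s/d}$, by the
Hardy--Littlewood--Sobolev inequality. For admissible $\rho$ define
$$
E_v(\rho)=\inf\{F(\G)+I_v(\G)\},\qquad E=E_w,
$$
where the infimum is over states with density $\rho$ and $K(\G)<\infty$.

We recall three standard facts (see \cite{BLS} and the appendix of
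\cite{HLS}). Let $\ent(x)=-x\log x-(1-x)\log(1-x)$.

(a) We have $S(\G)\le\tr\ent(\g)$. Every trace class $0\le\g\le1$ belongs to
a quasi-free state, for which $S=\tr\ent(\g)$ and $I_v\le0$.

(b) For measurable $0\le\theta\le1$ there is a localized state $\G[\theta]$
with one-particle density matrix $\sqrt\theta\g\sqrt\theta$ and pair density
$\theta(x)\theta(y)\rho^{(2)}(x,y)$. If $\theta_0+\dots+\theta_n=1$, then
$S(\G)\le\sum_jS(\G[\theta_j])$.

(c) For states living on disjoint sets, $K$, $S$ and $I_v$ are additive
under the tensor product. Hence $E(\sum\rho_j)\le\sum E(\rho_j)$ for
finitely many admissible densities with disjoint supports.

Finally, if $0\le\g\le1$ has admissible density $\rho$ and finite kinetic
energy, then
\begin{equation}\label{boltz}
\tr(-\Delta\g)-T\tr\ent(\g)\ge\int b(\rho)
\end{equation}
(cf. \cite{DFLP}). Indeed, $\ent(x)\le x(1-\log x)$. So the Gibbs
variational principle and the Golden--Thompson inequality bound the
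left-hand side from below by $-\int V\rho-T\rho_T\int e^{-V/T}$. Take
$\rho_Te^{-V/T}=\min(\rho,n)+n^{-1}e^{-|x|^2}$ and let $n\to\infty$. In
particular, for $T>0$ the entropies of such states are finite.

\section{Auxiliary propositions for states and kernels}

For a measure $\mu$ on $(0,\infty)$ put
$$
v_\mu(x,y)=\iint\mathbf 1_{B(z,r)}(x)\mathbf 1_{B(z,r)}(y)\,dz\,d\mu(r).
$$
Representations of this kind go back to Fefferman and de la Llave \cite{FL}.
The next lemma is known (see \cite{Gn,HS}).

\begin{lem}\label{balls}
To every completely monotone function $V$ on $(0,\infty)$ with $V(\infty)=0$
one can assign a measure $\mu_V\ge0$, additively in $V$, so that
$V(|x-y|)=v_{\mu_V}(x,y)$. For $V(r)=r^{-s}$ this measure is
$d\nu=c\,r^{-d-s-1}dr$.
\end{lem}

\begin{proof}
The volume of the intersection of two balls of radius $r$ whose centres are
at distance $t$ has $t$-derivative $-c(r^2-t^2/4)_+^{(d-1)/2}$. The function
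$e^{-t}$ is a positive mixture of the functions
$$
e^{-yt^2/4}=c\,y^{(d+1)/2}\int_0^\infty(r^2-t^2/4)_+^{(d-1)/2}e^{-yr^2}r\,dr,
\qquad y>0.
$$
Integrating in $t$, we represent $e^{-|x-y|}$ by a measure $n(r)\,dr$ with
$n\ge0$. Then $e^{-u|x-y|}$ is represented by $u^{d+1}n(ur)\,dr$. It remains
to integrate against the Bernstein measure of $V$.
\end{proof}

Let $w_R$ be the kernel given by the restriction of $\nu$ to $(0,R]$. Then
\begin{equation}\label{wR}
\int w_R(x,y)\,dy=CR^{d-s},\qquad
w_R(x,y)\ge cR^{-s}\ \text{ if }|x-y|\le R/2.
\end{equation}

We call a kernel $\kappa$ \emph{doubly positive} if $\kappa\ge0$ and
$\kappa(x,y)=\int\phi_\xi(x)\phi_\xi(y)\,d\xi$ for a measurable family of
real functions on some measure space. Put $\psi(t)=\min(t,t^2)$ and, for a
ball $B$,
$$
J_B(\G)=\iint_{B\times B}(\rho^{(2)}-\rho\otimes\rho),\qquad
\rho(B)=\int_B\rho.
$$
The following Lieb--Oxford type bound uses the argument of \cite{LSY}.

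\begin{lem}\label{LO}
For every state, $J_B(\G)\ge-\psi(\rho(B))$. Moreover,
\begin{equation}\label{max}
\iint\psi\big(\rho(B(z,r))\big)\,dz\,d\nu(r)\le C\int\rho^{1+s/d}.
\end{equation}
If $v$ is $w$ or $w_R$, and $\kappa\le\kappa_0\le 1$ is doubly positive, then
\begin{equation}\label{LOk}
I_{\kappa v}(\G)\ge-C\kappa_0\int\rho^{1+s/d}.
\end{equation}
\end{lem}

\begin{proof}
Consider $\iint_{B\times B}\kappa\,(\rho^{(2)}-\rho\otimes\rho)$. It is at
least $-\kappa_0\rho(B)^2$, because $\kappa\rho^{(2)}\ge0$. It is also at
least $-\kappa_0\rho(B)$, because after adding $\int_B\kappa(x,x)\rho(x)\,dx$
it becomes the integral in $\xi$ of the variance of
$\sum_i(\mathbf 1_B\phi_\xi)(x_i)$. This proves the first assertion and
reduces (\ref{LOk}) to (\ref{max}). If $\rho^*$ is the Hardy--Littlewood
maximal function, then $\rho(B(z,r))\le Cr^d\rho^*(z)$. Since $0<s<d$, the
integral in $r$ in (\ref{max}) is at most $C\rho^*(z)^{1+s/d}$. The maximal
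theorem finishes the proof.
\end{proof}

In particular, for these two kernels $v$ and $0\le t\le1$,
\begin{equation}\label{factor}
(1-t)^2I_v(\G)\le I_v(\G)+Ct\int\rho^{1+s/d}.
\end{equation}

The trial state in the next lemma is a thermal version of the one in
\cite[Theorem 3]{LLS2}.

\begin{lem}\label{ideal}
Let $\rho$ be admissible and $0<\e\le1/2$. There is a quasi-free state $\G$
with density $\rho$ such that
$$
F(\G)\le\int b(\rho)+2\e T\int\rho
+C\e^{-3}\Big(\int\rho^{1+2/d}+G(\rho)\Big).
$$
\end{lem}

\begin{proof}
For $u>0$ we choose a radial function $0\le m_u\le1$ with
$q(2\pi)^{-d}\int m_u=u$. If $u\le\e\rho_T$, let
$m_u(p)=(u/\rho_T)e^{-|p|^2/T}$. Otherwise let $m_u$ be the indicator of a
ball. In both cases
$$
\Phi(u):=\frac q{(2\pi)^{d}}\int\big(|p|^2m_u-T\ent(m_u)\big)dp
\le b(u)+\e Tu+C\e^{-3}u^{1+2/d}.
$$
In the first case this follows from $\ent(x)\ge x(1-\log x)-x^2$. In the
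second, $\Phi(u)=Cu^{1+2/d}$ and $-b(u)\le C\e^{-3}u^{1+2/d}$.

Take a smooth $\vartheta\ge0$, supported in $[1,1+\e]$, with
$\int\vartheta^2=1$ and $\int\vartheta'^2\le C\e^{-2}$. Put
$\chi_u=\vartheta(u/\rho)$ and
$$
\g=\int_0^\infty\chi_u\,m_u(-i\nabla)\,\chi_u\,\frac{du}u.
$$
Its density is $\rho$, and $0\le\g\le1$ since $\int\chi_u^2\,du/u\le1$.
Jensen's inequality, applied to each vector of an eigenbasis of $\g$, gives
$$
\tr\ent(\g)\ge\int_0^\infty\tr\big(\chi_u\,\ent(m_u(-i\nabla))\,\chi_u\big)\frac{du}u.
$$
So the quasi-free state of $\g$ satisfies
$$
F(\G)\le\iint\Big(\chi_u^2\frac{\Phi(u)}u+|\nabla\chi_u|^2\Big)du\,dx.
$$
Here $\int|\nabla\chi_u|^2du\le C\e^{-2}|\nabla\sqrt\rho|^2$ and
$\int\chi_u^2\,du=\rho$. Where $\chi_u\ne0$, we have $u\le2\rho$ and
$b(u)/u\le b(\rho)/\rho+\e T$. This proves the lemma.
\end{proof}

\begin{lem}\label{loc}
Let $\rho,\rho_1,\dots,\rho_n$ be admissible, $\sum\rho_j\le(1-\tau)\rho$
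with $0<\tau<1$, and $\s=\rho-\sum\rho_j$. If $\G$ has density $\rho$ and
$K(\G)<\infty$, then
$$
F(\G)\ge\sum_{j=1}^nF(\G[\rho_j/\rho])+\int b(\s)
-\frac C\tau\Big(G(\rho)+\sum_{j=1}^nG(\rho_j)\Big).
$$
\end{lem}

\begin{proof}
Put $\rho_0=\s$ and $\theta_j=\rho_j/\rho$, with $\theta_0=1$ and the other
$\theta_j=0$ where $\rho=0$. Write $\g=\sum|\phi_i\rangle\langle\phi_i|$.
Then $\phi=(\phi_i)$ is a vector-valued $H^1$ function with
$|\phi|=\sqrt\rho$. The function
$\sqrt{\theta_j}\,\phi=\sqrt{\rho_j}\,\phi/|\phi|$ is a Lipschitz function
of the pair $(\sqrt{\rho_j},\phi)$, because $\sqrt{\rho_j}\le|\phi|$. Hence
it lies in $H^1$, and
$$
|\nabla(\sqrt{\theta_j}\,\phi)|^2=|\nabla\sqrt{\rho_j}|^2
+\theta_j\big(|\nabla\phi|^2-|\nabla\sqrt\rho|^2\big).
$$
Summing over $j\ge0$ and using (b), we get
$\sum_{j\ge0}F(\G[\theta_j])\le F(\G)+\sum_{j\ge0}G(\rho_j)$. Now apply (a),
(\ref{boltz}) and (\ref{diff}) to the terms with $j=0$.
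\end{proof}

The next lemma allows us to add particles to a state. Estimates with this
purpose at $T=0$ appear in \cite{LLS2,Cs}.

\begin{lem}\label{fill}
Let $\rho_1\le\rho$ be admissible, let $0<\e\le1/2$, and let $v$ be $w$ or
$w_R$. Then
$$
E_v(\rho)\le E_v(\rho_1)+C\e\int\o(\rho)
+C\e^{-4}\Big(\int\delta(\rho,\rho_1)+G(\rho)+G(\rho_1)\Big).
$$
\end{lem}

\begin{proof}
Put $t=\e^2$ and $\s=\rho-(1-t)\rho_1$, so that $t\rho\le\s\le\rho$. Let
$\G_1$ be a state with density $\rho_1$ and finite $K$ and $I_v$. Lemma
\ref{ideal}, used with temperature zero, gives a quasi-free state $\G_2$
with density $\rho_2=\s/t$ and
\begin{equation}\label{K2}
tK(\G_2)\le Ct^{-2/d}\int\s^{1+2/d}+CG(\s).
\end{equation}
Regard $\G_1\otimes\G_2$ as a state over $\mathfrak h\oplus\mathfrak h$, and
apply the second quantization of the rotation
$$
(\phi_1,\phi_2)\mapsto
\big(\sqrt{1-t}\,\phi_1+\sqrt t\,\phi_2,\ -\sqrt t\,\phi_1+\sqrt{1-t}\,\phi_2\big).
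$$
Let $\G$ and $\G'$ be the restrictions of the result to the two summands.
Their one-particle density matrices are $(1-t)\g_1+t\g_2$ and
$t\g_1+(1-t)\g_2$. So $\G$ has density $\rho$.

The annihilation operators of $\G$ correspond to $\sqrt{1-t}\,a_1+\sqrt
t\,a_2$. We expand the pair density and use that $\G_1$ and $\G_2$ commute
with the particle number. For every ball $B$ this gives
$$
J_B(\G)=(1-t)^2J_B(\G_1)+t^2J_B(\G_2)
-2t(1-t)\tr(\mathbf 1_B\g_1\mathbf 1_B\g_2).
$$
The last two terms are nonpositive. Hence, by (\ref{factor}),
\begin{equation}\label{Ifill}
I_v(\G)\le I_v(\G_1)+Ct\int\rho^{1+s/d}.
\end{equation}

We turn to the entropy. If $X,Y\ge0$ and $X+Y\le1$, then
$\tr\ent(X+Y)\le\tr\ent(X)+\tr\ent(Y)$. This is Rotfel'd's inequality: for
the row $Z=(\sqrt X,\sqrt Y)$ we have $ZZ^*=X+Y$, while $Z^*Z$ has diagonal
blocks $X,Y$, and $\ent$ is concave. Also
$\ent((1-t)x)=\ent(1-x+tx)\le\ent(x)+\ent(tx)$. Therefore
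$$
S(\G')\le\tr\ent(t\g_1)+\tr\ent(t\g_2)+S(\G_2).
$$
By subadditivity, $S(\G_1)+S(\G_2)\le S(\G)+S(\G')$. Applying (\ref{boltz})
to $t\g_1$ and $t\g_2$, we obtain
$$
TS(\G)\ge TS(\G_1)-tK(\G_1)-tK(\G_2)+\int b(t\rho_1)+\int b(\s).
$$
Since $K(\G)=(1-t)K(\G_1)+tK(\G_2)$ and $t\rho_1\le\s$, it follows that
\begin{equation}\label{Ffill}
F(\G)\le F(\G_1)+2tK(\G_2)+C\int\o(\s).
\end{equation}
Finally, $\s\le t\rho+(\rho-\rho_1)$. So (\ref{small}) gives
$\o(\s)\le2\e\o(\rho)+\e^{-1}\delta(\rho,\rho_1)$, and also
$$
t^{-2/d}\s^{1+2/d}\le Ct\o(\rho)+C\e^{-4}\delta(\rho,\rho_1).
$$
The lemma follows from (\ref{K2})--(\ref{Ffill}) and (\ref{diff}).
\end{proof}

From now on,
$$
\alpha=\min(s,1),\qquad\varphi(y)=\min\big(1,(y-1)_+\big).
$$
Averaging over partitions in order to screen the potential is an idea of
\cite{CLY,GS}. The partition below is a smoothed form of the classical
Poisson hyperplane tessellation.

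\begin{lem}\label{cut}
Let $a>0$, $0<\eta<1$ and $m=a\eta^{1/\alpha}$. There is a random, locally
finite family of locally Lipschitz functions $0\le\chi_P\le1$ with disjoint
supports and the following properties. The sum $\Theta=\sum\chi_P$ satisfies
$$
\EE(1-\Theta^2)\le C\eta,\qquad\EE|\nabla\Theta|^2\le C\eta a^2
\qquad\text{a.e.}
$$
If $h(x,y)=\EE\sum_P\chi_P(x)^2\chi_P(y)^2$, then the kernel
$\kappa=e^{-(m|x-y|)^\alpha}-h$ is doubly positive and $\kappa\le C\eta$.
\end{lem}

\begin{proof}
Let $u>0$ be a random variable with $\EE e^{-ur}=e^{-(mr)^\alpha}$ for
$r\ge0$. This is a one-sided stable law, and $u=m$ if $\alpha=1$. Given $u$,
take a Poisson process of hyperplanes $\Sigma$, invariant under rigid
motions, such that a segment of length $r$ meets $ur$ of them on average.
Let $P$ run over the cells, and put
$$
\Theta(x)=\prod_\Sigma\varphi\big(a\dist(x,\Sigma)\big),\qquad
\chi_P=\mathbf 1_P\Theta.
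$$
Let $n_1$ and $n_2$ count the hyperplanes for which $a\dist(x,\Sigma)$ lies
in $[0,1)$ and in $[1,2]$, respectively. Given $u$, they are independent
Poisson variables with the same mean $y=cu/a$. Hence the probability that
$\Theta(x)<1$ is at most $\EE(1-e^{-2y})\le C\eta$. Also
$|\nabla\Theta(x)|\le an_2\mathbf 1_{\{n_1=0\}}$, so
$$
\EE|\nabla\Theta(x)|^2\le a^2\,\EE(y+y^2)e^{-y}
\le Ca^2\,\EE(1-e^{-y})\le C\eta a^2.
$$

Give each hyperplane an independent mark $U_\Sigma\in[1,2]$ with
distribution function $\varphi^2$. Let $P'$ be the set of $x\in P$ such that
$a\dist(x,\Sigma)>U_\Sigma$ for all $\Sigma$. The mean of $\mathbf 1_{P'}$
over the marks is $\chi_P^2$. Two points lie in the same $P'$ exactly when
the segment joining them misses all the removed slabs. This has probability
$\EE e^{-u|x-y|-c'u/a}$, with a constant $c'>0$. Therefore
$$
\kappa(x,y)=\EE\big[(1-e^{-c'u/a})e^{-u|x-y|}\big]
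+\EE\sum_P\operatorname{Cov}\big(\mathbf 1_{P'}(x),\mathbf 1_{P'}(y)\big),
$$
where the covariance is taken over the marks. The first term is doubly
positive, since $e^{-u|x-y|}$ is the conditional mean of
$\sum_P\mathbf 1_P(x)\mathbf 1_P(y)$. The second term has the required
integral form. It is nonnegative because the marks are independent and
$\min(p,p')\ge pp'$ for $p,p'\in[0,1]$. Finally,
$\kappa(x,x)=\EE(1-\Theta(x)^4)\le C\eta$, and the Cauchy--Schwarz
inequality extends this bound off the diagonal.
\end{proof}

\section{Inequalities with step functions}

Fix $0<\e\le1/2$ and set
\begin{equation}\label{param}
\tau=\e^5,\quad\eta=\e^6,\quad A=\e^{-1}\eta^{-1/\alpha},\quad
M=A^d,\quad L=AM/\e.
\end{equation}
Note that $M\ge A\ge\e^{-7}$ and $A^{-s}\le\e$. Let $Q$ be an axis-parallel
cube of side $\ell$, and let $\l>0$. We call the pair $(Q,\l)$
\emph{balanced} if
$$
L\le\l^{1/d}\ell\le4L.
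$$
For such a pair put
$$
R=A\l^{-1/d},\qquad
\chi_Q=\varphi\Big(\frac{\dist(\cdot,Q^c)}{2R}\Big),\qquad
e(Q,\l)=E_{w_R}(\l\chi_Q^2).
$$
The boundary layer $Z_Q=\{x\in Q:\dist(x,Q^c)<4R\}$ has measure at most
$C\e|Q|/M$, and $\chi_Q=1$ on $Q\setminus Z_Q$. Given an admissible $\rho$,
we write $\rho_Q=\chi_Q^2\min(\rho,\l)$ and
$$
\RQ=\int_Q\big(|\nabla\sqrt\rho|^2+\delta(\rho,\l)\big)+\frac\e M\,\o(\l)|Q|.
$$
From (\ref{swap}) and $R^{-2}\le\l^{2/d}$ we get
\begin{equation}\label{basic}
G(\l\chi_Q^2)+G(\rho_Q)+\int_Q\delta(\rho,\rho_Q)
+\int_{Z_Q}\big(\o(\rho)+R^{-2}\rho\big)\le C\RQ.
\end{equation}

\begin{lem}\label{cell}
For a balanced pair and an admissible $\rho$,
\begin{align}
E_{w_R}\big((1-\tau)\rho_Q\big)&\ge e(Q,\l)-CM\RQ,\label{celllow}\\
E(\rho_Q)&\le e(Q,\l)+CM\RQ.\label{cellup}
\end{align}
\end{lem}

\begin{proof}
Put $v=w_R$, $\bar\rho=\l\chi_Q^2$ and $\theta=\min(\rho/\l,1)$. Then
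$\rho_Q=\theta\bar\rho$ and $\o(\l)(1-\theta)\le\delta(\rho,\l)$. On $Q$ we
have $\delta(\bar\rho,(1-\tau)\rho_Q)\le\tau\o(\l)+\delta(\rho,\l)$. So
(\ref{celllow}) follows from Lemma \ref{fill} and (\ref{basic}).

To prove (\ref{cellup}), take a state $\G$ with density $\bar\rho$ and
$K(\G)<\infty$. We must show that $E(\rho_Q)\le F(\G)+I_v(\G)+CM\RQ$. We may
assume that $I_v(\G)\le0$, since otherwise the quasi-free state with the
same $\g$ is better, by (a). Divide $Q$ into $n\le C(\ell/R)^d$ cubes of
diameter at most $R/2$. By the Cauchy--Schwarz inequality and (\ref{wR}),
\begin{equation}\label{N2}
\langle\mathcal N^2\rangle_\G
\le n\Big(CR^s\iint v\,\bar\rho\otimes\bar\rho+\l|Q|\Big)\le C(\l|Q|)^2.
\end{equation}

Apply Lemma \ref{cut} with $a=\l^{1/d}$; then $mR=1/\e$. The states
$\G_P=\G[(1-\tau)\chi_P^2\theta]$ live on disjoint sets, and their densities
add up to $\rho'=(1-\tau)\Theta^2\rho_Q$. By (c) and Lemma \ref{fill},
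applied to $\rho'\le\rho_Q$, we can bound $E(\rho_Q)$ in terms of
$\sum_P(F+I_w)(\G_P)$. We bound $\sum_PF(\G_P)$ by Lemma \ref{loc}. The
remainder there is at most $\l(\tau+(1-\Theta^2)+(1-\theta))$, and we apply
(\ref{small}) to it. The result is
\begin{multline*}
E(\rho_Q)\le F(\G)+\sum_PI_w(\G_P)+CM\RQ\\
+C\e^{-5}\int_Q\big(\o(\l)(1-\Theta^2)+\l|\nabla\Theta|^2\big).
\end{multline*}
The mean of the last term is at most $C\e\o(\l)|Q|\le CM\RQ$. Writing
$\widehat\G=\G[\theta]$, we have
$\EE\sum_PI_w(\G_P)=(1-\tau)^2I_{hw}(\widehat\G)$. In view of
(\ref{factor}), it remains to prove that
\begin{equation}\label{goal}
I_{hw}(\widehat\G)\le I_v(\G)+CM\RQ.
\end{equation}

Put $Y(r)=r^{-s}e^{-(mr)^\alpha}$, and use the same letter for the kernel
$Y(|x-y|)$. Since $Y-hw=\kappa w$, inequality (\ref{LOk}) gives
\begin{equation}\label{g1}
I_{hw}(\widehat\G)\le I_Y(\widehat\G)+C\eta\,\o(\l)|Q|.
\end{equation}
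Both $Y$ and
$$
r^{-s}-Y(r)=m^\alpha r^{\alpha-s}\int_0^1e^{-y(mr)^\alpha}dy
$$
are completely monotone, because $\alpha\le\min(s,1)$. By Lemma \ref{balls}
they are represented by measures $\nu_1,\nu_2\ge0$ with $\nu_1+\nu_2=\nu$.
Thus $Y=v+v_1-v_2$, where $v_1$ is given by $\nu_1$ on $(R,\infty)$, and
$v_2$ by $\nu_2$ on $(0,R]$.

Two balls of radius $r\ge R$ whose centres are at distance $R$ share a fixed
fraction of their volume. Hence $v_1\le CY(R)$, and (\ref{N2}) gives
\begin{equation}\label{g2}
I_{v_1}(\widehat\G)\le CL^d\exp(-\e^{-\alpha})\,\o(\l)|Q|\le C\e\,\o(\l)|Q|.
\end{equation}
Here we used that $L$ is a fixed power of $1/\e$. Next, $\rho_Q\le\l$, so
Lemma \ref{LO} gives
$$
-I_{v_2}(\widehat\G)\le C\l|Q|\int r^d\min(1,ar)^d\,d\nu_2(r).
$$
The integral of $|B(0,r)\cap B(x,r)|$ over $|x|<1/a$ is at least
$cr^d\min(r,1/a)^d$. Since $r^{-s}-Y(r)\le m^\alpha r^{\alpha-s}$, we get
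\begin{equation}\label{g3}
-I_{v_2}(\widehat\G)\le C\l|Q|\,a^d\int_{|x|<1/a}m^\alpha|x|^{\alpha-s}dx
\le C\eta\,\o(\l)|Q|.
\end{equation}
Finally, localization decreases the pair density. So, by (\ref{wR}),
\begin{equation}\label{g4}
I_v(\widehat\G)-I_v(\G)\le C\l R^{d-s}\int(\bar\rho-\rho_Q)\le CA^{d-s}\RQ.
\end{equation}
Inequalities (\ref{g1})--(\ref{g4}) imply (\ref{goal}).
\end{proof}

Consider now a finite, possibly empty, family of balanced pairs $(Q,\l_Q)$
with disjoint cubes. Put $\Omega=\bigcup Q$, $g=\sum\l_Q\mathbf 1_Q$, and
\begin{equation}\label{err}
\mathcal E(\rho,g)=\e\int\o(\rho)
+M\Big(G(\rho)+\int_\Omega\delta(\rho,g)+\int_{\Omega^c}\o_0(\rho)\Big).
\end{equation}

\begin{teo}\label{cubes}
For every such family and every admissible $\rho$,
$$
\Big|E(\rho)-\sum_Qe(Q,\l_Q)-\int_{\Omega^c}b(\rho)\Big|\le C\mathcal E(\rho,g).
$$
\end{teo}

\begin{proof}
Write $\mathcal E=\mathcal E(\rho,g)$, and let $R_Q$ be the value of $R$ for
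the pair $(Q,\l_Q)$. By (\ref{swap}), $M\sum\RQ\le C\mathcal E$.

We begin with the upper bound. Put
$$
\chi_0=1-\sum_Q\varphi\big(2\dist(\cdot,Q^c)/R_Q\big),\qquad
\rho_0=\chi_0^2\rho.
$$
Then $\rho_0=\rho$ outside $\Omega$, and inside $Q$ the density $\rho_0$ is
supported in $Z_Q$, away from the support of $\rho_Q$. By (\ref{basic}),
$G(\rho_0)\le2G(\rho)+C\sum\RQ$. So Lemma \ref{ideal} and (a) give
$E(\rho_0)\le\int_{\Omega^c}b(\rho)+C\mathcal E$. Let
$\rho_1=\rho_0+\sum\rho_Q\le\rho$. By (c) and (\ref{cellup}),
$$
E(\rho_1)\le\sum_Qe(Q,\l_Q)+\int_{\Omega^c}b(\rho)+C\mathcal E.
$$
Now $\delta(\rho,\rho_1)$ vanishes outside $\Omega$ and is at most
$\delta(\rho,\rho_Q)$ on $Q$. Hence Lemma \ref{fill} and (\ref{basic}) give
$E(\rho)\le E(\rho_1)+C\mathcal E$.

For the lower bound, let $\G$ have density $\rho$ and $K(\G)<\infty$. Put
$\theta_Q=\rho_Q/\rho$ and $\G_Q=\G[(1-\tau)\theta_Q]$. We apply Lemma
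\ref{loc}. The remainder $\s=\rho-(1-\tau)\sum\rho_Q$ equals $\rho$ outside
$\Omega$. On $Q$, by (\ref{small}),
$|b(\s)|\le C\e\o(\rho)+C\e^{-1}\delta(\rho,\rho_Q)$. Thus
\begin{equation}\label{Flow}
F(\G)\ge\sum_QF(\G_Q)+\int_{\Omega^c}b(\rho)-C\mathcal E.
\end{equation}

To treat the interaction, put $\s_0=\rho-\sum\rho_Q$. On $Q$ we have
$\s_0\le(\rho-\l_Q)_++\l_Q\mathbf 1_{Z_Q}$, whence
\begin{equation}\label{sigma0}
\int_Q\big(\s_0^{1+s/d}+\l_Q^{s/d}\s_0\big)\le C\RQ.
\end{equation}
Say that a ball $B$ is \emph{attached} to $Q$ if its radius is at most $R_Q$
and it meets $\{\chi_Q>0\}$. Such a ball lies in $Q$. Since
$$
1\ge\theta_Q(x)\theta_Q(y)+(1-\theta_Q(x))(1-\theta_Q(y)),
$$
Lemma \ref{LO}, applied to $\G[1-\theta_Q]$, gives for an attached ball
$$
J_B(\G)\ge J_B(\G[\theta_Q])-\psi(\s_0(B))-2\rho_Q(B)\s_0(B).
$$
For every other ball we use
$$
J_B(\G)\ge-\psi(\rho(B))\ge-4\psi(\s_0(B))-4\sum_Q\rho_Q(B).
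$$
In the last sum, $\rho_Q(B)=0$ unless the radius exceeds $R_Q$. We integrate
with respect to $\frac12dz\,d\nu(r)$ and use (\ref{max}) and (\ref{wR}).
This yields
\begin{multline*}
I_w(\G)\ge\sum_QI_{w_{R_Q}}(\G[\theta_Q])-C\int\s_0^{1+s/d}\\
-C\sum_Q\Big(\l_QR_Q^{d-s}\int_Q\s_0+R_Q^{-s}\int\rho_Q\Big).
\end{multline*}
By (\ref{sigma0}), and since $A^{d-s}\le M$ and $A^{-s}\le\e$, the error
terms total at most $C\mathcal E$. By (\ref{factor}), we may replace
$\G[\theta_Q]$ by $\G_Q$ at the same cost. Adding (\ref{Flow}) and applying
(\ref{celllow}), we get the lower bound.
\end{proof}

\begin{teo}\label{limit}
Let $\l\ge0$, and let $\rho_n$ be admissible densities with
$$
\l\mathbf 1_{[-n,n]^d}\le\rho_n\le\l\mathbf 1_{[-n-1,n+1]^d},\qquad
G(\rho_n)=o(n^d).
$$
Then the limit $f(\l)=\lim(2n)^{-d}E(\rho_n)$ exists and does not depend on
the sequence. The function $f$ is continuous, and in the setting of Theorem
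\ref{cubes},
\begin{equation}\label{ldastep}
\Big|E(\rho)-\int f(\rho)\Big|\le C\mathcal E(\rho,g).
\end{equation}
\end{teo}

\begin{proof}
Fix a balanced pair $(Q,\l')$ and tile $\R^d$ by translates of $Q$. Apply
Theorem \ref{cubes} to $\rho_n$ and the tiles contained in $[-n,n]^d$, all
with the level $\l'$. The part of the support of $\rho_n$ left uncovered has
measure $O(n^{d-1})$. So every limit point $f(\l)$ of $(2n)^{-d}E(\rho_n)$
satisfies
\begin{equation}\label{f1}
\Big|f(\l)-\frac{e(Q,\l')}{|Q|}\Big|\le C\e\o(\l)+CM\delta(\l,\l').
\end{equation}
The empty family gives in the same way
\begin{equation}\label{f2}
|f(\l)-b(\l)|\le C\e\o(\l)+CM\o_0(\l).
\end{equation}
Taking $\l'=\l>0$ and letting $\e\to0$, we see that all limit points of all
sequences coincide. Also $f(0)=0$. Continuity follows from (\ref{f1}) at
positive points and from (\ref{f2}) at zero. Finally, put $\l=\rho(x)$,
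integrate (\ref{f1}) over each cube of the family and (\ref{f2}) over
$\Omega^c$, and use Theorem \ref{cubes}. This gives (\ref{ldastep}).
\end{proof}

For $d=3$, $s=1$ and $T=0$, the function $f$ is the energy of the uniform
electron gas defined in \cite[Theorem 1]{LLS2}.

\section{An auxiliary proposition for gradient terms}

We now construct the step function by the truncation method of
\cite[Theorem 4.1]{KPL}. Integrals of $\rho^\beta|\nabla\rho|$ are taken
over $\{\rho>0\}$.

\begin{lem}\label{step}
Let $0\le\rho\in W^{1,1}(\R^d)$. There is a finite family of balanced pairs
with disjoint cubes such that $g=\sum\l_Q\mathbf 1_Q$ satisfies, for every
$p>0$,
\begin{equation}\label{GN}
\int\big|\rho^{1+p/d}-g^{1+p/d}\big|\le C_pL\int\rho^{(p-1)/d}|\nabla\rho|.
\end{equation}
\end{lem}

\begin{proof}
For $j\in\mathbb Z$ put $\l_j=2^{jd}$ and $\ell_j=2^{-j}L$. Let
$\mathcal D_j$ be the nested grids of cubes of side $\ell_j$, and let
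$\Pi_j$ be the operator of averaging over the cubes of $\mathcal D_j$. The
Poincar\'e inequality on cubes gives
\begin{equation}\label{pseudo}
\|\phi-\Pi_j\phi\|_1\le C\ell_j|D\phi|(\R^d),\qquad\phi\in BV_{\rm loc}.
\end{equation}
Set
$$
H_j=\{\l_j<\rho<2\l_{j+1}\},\qquad a_j=\int_{H_j}|\nabla\rho|.
$$
Each point lies in at most two of the sets $H_j$. By the coarea formula we
can choose $t_j\in(\l_j,2\l_j)$ so that the perimeter of $U_j=\{\rho>t_j\}$
is at most $\l_j^{-1}\int_{\{\l_j<\rho<2\l_j\}}|\nabla\rho|$. Put
$$
A_j=U_j\setminus U_{j+1},\qquad\rho_j=\min\big(\max(\rho,t_j),t_{j+1}\big).
$$
The functions $\rho_j/\l_j$, $\mathbf 1_{A_j}$ and $\mathbf 1_{U_{j+1}}$ all
have total variation at most $2a_j/\l_j$. So for each of them the left-hand
side of (\ref{pseudo}) is at most $C\beta_j$, where $\beta_j=\ell_ja_j/\l_j$.

Call $Q\in\mathcal D_j$ a \emph{candidate} if $|Q\cap A_j|>|Q|/2$. Call it
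\emph{mixed} if
$$
2^{-d-1}|Q|\le|Q\cap U_{j+1}|\le|Q|/2.
$$
Let $V_j'$ be the union of the candidates in $\mathcal D_j$. The bounds for
the two indicator functions give
\begin{equation}\label{vol}
|V_j'\triangle A_j|\le C\beta_j,\qquad
\sum_{Q\in\mathcal D_j\text{ mixed}}|Q|\le C\beta_j.
\end{equation}

Our family consists of the candidates which contain no smaller candidate.
They are disjoint. Each carries mass at least $L^d/2$, so there are finitely
many. For such a cube $Q\in\mathcal D_j$, let $\l_Q$ be the mean of $\rho_j$
over $Q$. Then $\l_j\le\l_Q\le2\l_{j+1}$, so the pair is balanced. Let $V_j$
be the union of the chosen cubes in $\mathcal D_j$.

We claim that every rejected candidate contains a mixed cube. Let
$Q_j\supset Q_{j+1}\supset\dots\supset Q_{j'}$, $j'>j$, be a chain with
$Q_i\in\mathcal D_i$ whose two ends are candidates. Let $i\ge j$ be the
least index for which $U_{i+1}$ fills more than half of $Q_{i+1}$. It
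exists, since $j'-1$ has this property. Then $U_{i+1}$ fills more than a
fraction $2^{-d-1}$ of $Q_i$. It fills at most half of $Q_i$: for $i=j$
because $Q_j$ is a candidate, and for $i>j$ by minimality, as
$U_{i+1}\subset U_i$. So $Q_i$ is mixed, which proves the claim.

Put $\mu_j=\l_j^{1+p/d}$. For $Q\in\mathcal D_j$ we have
$\mu_j|Q|=2^{jp}L^d$. Hence these numbers, summed over a cube and all its
ancestors, form a convergent geometric series. By the claim and (\ref{vol}),
$$
\sum_j\mu_j|V_j'\setminus V_j|\le C_p\sum_j\mu_j\beta_j.
$$
On $A_j\cap V_j$ we have $\rho=\rho_j$ and $g=\Pi_j\rho_j$. Therefore the
left-hand side of (\ref{GN}) is at most
$$
C_p\sum_j\mu_j\Big(|A_j\triangle V_j|+\l_j^{-1}\|\rho_j-\Pi_j\rho_j\|_1\Big)
\le C_p\sum_j\mu_j\beta_j.
$$
Since $\mu_j\beta_j=L\l_j^{(p-1)/d}a_j$, the bounded overlap of the sets
$H_j$ gives (\ref{GN}).
\end{proof}

\begin{rem}
The proof works for any $L>0$. If $L^d>2\int\rho$, the family is empty. So
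the case $p=1$ contains the Gagliardo--Nirenberg inequality
$\int\rho^{1+1/d}\le C\|\rho\|_1^{1/d}\|\nabla\rho\|_1$.
\end{rem}

\section{Inequalities with gradient terms}

\begin{teo}\label{main}
Let $d\ge1$, $0<s<d$ and $q\ge1$. There are constants $C=C(d,s,q)$ and
$k=k(d,s)$ such that for every $T\ge0$, every admissible $\rho$ and every
$0<\e<1$,
\begin{equation}\label{mainineq}
\Big|E(\rho)-\int f(\rho)\Big|\le\e\int\o(\rho)
+\frac{C}{\e^{k}}\int\Big(|\nabla\sqrt\rho|^2+\rho^{\frac{s-1}d}|\nabla\rho|\Big).
\end{equation}
\end{teo}

\begin{proof}
Let $\e\le1/2$ and use the parameters (\ref{param}). Since
$\sqrt\rho\in H^1$, we have $\rho\in W^{1,1}$. Let $g$ be the step function
of Lemma \ref{step}, and put $\Delta=|\o_0(\rho)-\o_0(g)|$. The cases $p=s$
and $p=2$ of (\ref{GN}) give
\begin{equation}\label{Delta}
\int\Delta\le CL\int\big(\rho^{(s-1)/d}+\rho^{1/d}\big)|\nabla\rho|.
\end{equation}

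At low densities the thermal part of $\o$ is not controlled by $\o_0$, so we
discard the cubes of low level. If $T=0$, put $\l_*=0$. If $T>0$, the ratio
$\o_0/\o$ increases continuously from $0$ to $1$, and we choose $\l_*$ so
that $\o_0(\l_*)=\e\o(\l_*)/M$. Keep the cubes with $\l_Q\ge\l_*$. Let
$\Omega$ be their union, and let $g_*=g\mathbf 1_\Omega$.

On $\Omega$ we have $\max(\rho,g)\ge\l_*$. Since $\o_0(u)/u$ increases,
$$
\delta(\rho,g)\le\frac M\e\,\frac{|\rho-g|}{\max(\rho,g)}\,\o_0(\max(\rho,g))
\le\frac M\e\,\Delta.
$$
Outside $\Omega$ we have $g\le\l_*$. If $\rho>2\l_*$ there, then
$\o_0(\rho)\le2\Delta$. If $\rho\le2\l_*$, then
$\o_0(\rho)\le C\e\o(\rho)/M$. Thus
$$
\mathcal E(\rho,g_*)\le C\e\int\o(\rho)+MG(\rho)+\frac{CM^2}\e\int\Delta.
$$
Put $X=M^2L/\e$. By the Cauchy--Schwarz inequality,
$$
X\int\rho^{1/d}|\nabla\rho|\le\e\int\rho^{1+2/d}+\frac{X^2}\e\,G(\rho).
$$
Together with (\ref{Delta}) and (\ref{ldastep}), this gives
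$$
\Big|E(\rho)-\int f(\rho)\Big|\le C\e\int\o(\rho)
+\frac{CX^2}\e\Big(G(\rho)+\int\rho^{(s-1)/d}|\nabla\rho|\Big).
$$
Here $X^2/\e=\e^{-k}$ with $k=(6d+2)(1+6/\alpha)+5$. Replacing $\e$ by
$\e/C$, with $C\ge2$, we obtain (\ref{mainineq}).
\end{proof}

\begin{rem}
If $1\le s\le2$, the right-hand side of (\ref{mainineq}) is finite for every
admissible $\rho$. Indeed, $\rho^{1+2(s-1)/d}$ is then integrable, and the
Cauchy--Schwarz inequality applies. Whenever the right-hand side is finite,
the densities $\rho_N(x)=\rho(N^{-1/d}x)$ satisfy
$$
E(\rho_N)=N\int f(\rho)+O\big(N^{1-1/(d(k+1))}\big),
$$
uniformly for bounded $T$. We have not tried to optimize $k$. For smooth
profiles with $d=3$, $s=1$ and $T=0$, inequality (\ref{lls}) gives the
better remainder $O(N^{11/12})$.
\end{rem}

We single out the case of electrons. Let $E_0$ be the functional $E_v$ with
$v=0$. The difference $E_{\rm xc}=E-E_0$ is the exchange-correlation free
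energy, which is the quantity approximated in the Kohn--Sham scheme.

\begin{teo}\label{electrons}
Let $d\in\{2,3\}$ and $s=1$. The limit in Theorem \ref{limit} exists also
for $E_{\rm xc}$; denote it by $f_{\rm xc}$. For every $T\ge0$, every
admissible $\rho$ and every $0<\e<1$,
$$
\Big|E_{\rm xc}(\rho)-\int f_{\rm xc}(\rho)\Big|\le\e\int\o(\rho)
+\frac{C}{\e^{k}}\int\big(|\nabla\sqrt\rho|^2+|\nabla\rho|\big).
$$
\end{teo}

\begin{proof}
If all interaction terms are deleted, the proofs above give Theorems
\ref{limit} and \ref{main} for $E_0$, with the same $\o$. Apply Theorem
\ref{main} to $E$ and to $E_0$ with $\e/2$, and subtract.
\end{proof}

\end{document}
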